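\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\nab}{\overline{\nabla}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Sharpness of the cycle relations given by a $g^r_d$]
{Sharpness of the cycle relations on the Jacobian of a curve with a $g^r_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbaut showed that a $g^r_d$ on a curve produces relations among the tautological $r$-cycles of its Jacobian in every Beauville degree $s\geq d-2r+1$. We prove two converses. For all $r\geq1$ and $d\geq 2r$ we exhibit curves with a base point free $g^r_d$ on which these relations, in the form given by van der Geer and Kouvidakis, hold modulo algebraic equivalence exactly when $s\geq d-2r+1$. On a very general curve, we show that the line bundles satisfying the first relation in the Chow ring form a locus whose dimension is the Brill--Noether number.
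\end{abstract}

\maketitle

\section{Introduction}
This paper shows that Herbaut's theorem on curves with a $g^r_d$ is optimal for every $r$ and every $d\geq 2r$, and that its Chow-theoretic form has a converse on very general curves. We fix notation in \ref{i1} and describe what is known in \ref{i2}. The results are stated in \ref{i3}, and \ref{i4} outlines the proofs.

\subsection{}\label{i1}
We work over $\C$. For a smooth variety $X$, let $CH(X)$ be its Chow ring with rational coefficients and $A(X)$ the quotient by algebraic equivalence. On an abelian variety of dimension $g$, every class $\xi$ is uniquely a sum $\xi_{[0]}+\dots+\xi_{[2g]}$ with $k_*\xi_{[w]}=k^w\xi_{[w]}$ for all integers $k$ \cite{Be1}. We call $w$ the \emph{weight}. Weights add under the Pontryagin product $*$.

Let $(C,o)$ be a smooth projective pointed curve of genus $g\geq1$, embedded in its Jacobian $JC$ by $\iota(x)=\OO(x-o)$. Then $[C]=C_{(0)}+\dots+C_{(g-1)}$, where $C_{(s)}$ has weight $s+2$. Under $*$, these classes generate the tautological subring of $A(JC)$ \cite{Be2}. We study the $r$-cycles
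\[
R_{r,s}=\sum_{s_1+\dots+s_r=s}(s_1+1)!\cdots(s_r+1)!\;C_{(s_1)}*\dots*C_{(s_r)},
\]
which have weight $2r+s$.

\subsection{}\label{i2}
Colombo and van Geemen \cite{CvG} proved that a $g^1_d$ forces $C_{(s)}=0$ in $A(JC)$ for $s\geq d-1$. Herbaut \cite[Theorem 1]{He} attached to a base point free $g^r_d$ a linear relation among the monomials of $R_{r,s}$, for each $s$. Its coefficients are all zero for $s\leq d-2r$, and for $s=d-2r+1$ it reads $R_{r,s}=0$. Van der Geer and Kouvidakis \cite{GK} then proved that
\begin{equation}\label{HGK}
R_{r,s}=0\quad\text{in } A(JC)\qquad\text{for all } s\geq d-2r+1 .
\end{equation}
In an appendix to their paper, Zagier showed that the two sets of relations are equivalent once those of the subsystems $g^{r-i}_{d-i}$ are included.

Moonen \cite{Mo} lifted \eqref{HGK} to the Chow ring; see also \cite[\S9]{MP}. The lift depends on the line bundle $L$, and we write it as follows. Put
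\[
\Pi(\xi)=\sum_{w\geq1}(-1)^{w-1}(w-1)!\,\xi_{[w]},\qquad
\Phi^r_n(L)=\Big(\frac{\Pi([C])^{*r}}{r!}*\exp\Pi(\iota_*c_1L)\Big)_{[n]},
\]
the exponential being taken for $*$. If $\deg L=d$ and $h^0(L)\geq r+1$, then
\begin{equation}\label{chow}
\Phi^r_n(L)=0\quad\text{in } CH(JC)\qquad\text{for all } n\geq d+1 .
\end{equation}
Modulo algebraic equivalence $\Phi^r_{2r+s}(L)$ equals $(-1)^{r+s}R_{r,s}/r!$, so \eqref{chow} implies \eqref{HGK}.

Less is known in the opposite direction. Ceresa \cite{Ce} and Fakhruddin \cite{Fa} proved that $C_{(1)}$ and $C_{(2)}$ are nonzero in $A(JC)$ for very general curves of genus at least $3$ and $11$ respectively. Building on work of Ikeda \cite{Ik}, Voisin \cite{Vo} proved that $C_{(d-2)}\neq0$ in $A(JC)$ for a very general plane curve of degree $d+1$. Thus \eqref{HGK} is sharp for $r=1$. In the Chow ring, Yin \cite{Yi} and Drakengren \cite{Dr} proved the nonvanishing of certain tautological zero-cycles on very general curves.

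\subsection{}\label{i3}
Let $r\geq1$ and $d\geq2r$, and write
\[
d=ar-t\qquad\text{with } 1\leq t\leq r,\ a\geq3 .
\]
On the scroll $S=\PP\big(\OO(\lceil r/2\rceil)\oplus\OO(\lfloor r/2\rfloor)\big)$ over $\PP^1$, let $F$ be the class of a fibre and $H$ the tautological class, so that $H^2=r$. A general member of $|aH-(t-1)F|$ is a smooth curve of genus $(a-1)(d-t)/2$, which $|H|$ embeds in $\PP^{r+1}$ with degree $d+1$. This genus attains Castelnuovo's bound. Projection from a point of the curve gives a base point free $g^r_d$.

\begin{theo}\label{thA}
Let $r\geq1$ and $d\geq2r$, and let $C$ be a very general member of $|aH-(t-1)F|$. Then $C$ has a base point free $g^r_d$, and for $s\geq0$
\[
R_{r,s}=0 \text{ in } A(JC)\quad\Longleftrightarrow\quad s\geq d-2r+1 .
\]
\end{theo}

The case $r=1$ is Voisin's theorem. In section \ref{last} we deduce that the bound is also sharp for very ample systems when $r\geq2$ and $d\geq4r-3$.

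Our second result fixes the genus instead. For $2r-1\leq d\leq g+r-1$, consider the line bundles that satisfy the first of the relations \eqref{chow}:
\[
V^r_d=\{L\in\Pic^d(C)\mid \Phi^r_{d+1}(L)=0 \text{ in } CH(JC)\}.
\]
This is a countable union of closed subvarieties, and it contains the Brill--Noether locus $W^r_d$. Put $\rho=g-(r+1)(g-d+r)$.

\begin{theo}\label{thB}
Let $(C,o)$ be a very general pointed curve of genus $g\geq2$, and let $r\geq1$ and $2r-1\leq d\leq g+r-1$. Then $V^r_d$ is empty if $\rho<0$ and has dimension $\rho$ otherwise. In particular, the relation $\Phi^r_{d+1}(L)=0$ holds for some $L$ of degree $d$ if and only if $C$ has a $g^r_d$.
\end{theo}

This contains the theorem of Griffiths and Harris \cite{GH} that $\dim W^r_d\leq\rho$, which we do not use. Theorem \ref{thB} concerns rational equivalence. We do not prove its analogue for algebraic equivalence; see \ref{open}.

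\subsection{}\label{i4}
Let $\pi=\Delta-o\times C-C\times o$, a projector of $C$. For a linear system $\GG$ of degree $n$, viewed in the symmetric product $C_n$, let $\widetilde\GG$ be its pullback to $C^n$ and put $\Theta(\GG)=\pi^{\times n}[\widetilde\GG]$. The main step towards theorem \ref{thA} is the following statement.

\begin{theo}\label{thC}
Let $a\geq3$ and $k_1,\dots,k_m\geq1$, and let $f_1,\dots,f_m$ be very general polynomials of degrees $n_i=k_ia-1$. Let $C^{(i)}$ be the curve $y^a=f_i(x)$, with base point $o$ at infinity, and let $\GG_i\subset|n_io|$ be spanned by $1,x,\dots,x^{k_i-1},y$. Then $\Theta(\GG_1)\times\dots\times\Theta(\GG_m)$ is nonzero in $A\big(\prod_i (C^{(i)})^{n_i}\big)$.
\end{theo}

For $m=k_1=1$ these curves form Ikeda's family. In section \ref{fermat} we turn each $\GG_i$ into a family of linear spaces on a fixed Fermat hypersurface. This family carries a nonzero holomorphic form, to which the criterion of section \ref{crit} applies. Section \ref{cast} deduces theorem \ref{thA} by degeneration. Theorem \ref{thB} is proved in section \ref{bn} on chains of elliptic curves. There the Brill--Noether inequality comes from the linear independence of eigenspaces.

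\section{Reminder on diagonals and on families of cycles}\label{rem}
The material of this section is known; compare \cite{He}, \cite{MP} and \cite{VoB}.

\subsection{}\label{chern}
Let $L^{[n]}$ be the bundle on $C^n$ with fibres $H^0(L|_{x_1+\dots+x_n})$. It has a filtration with quotients $\mathrm{pr}_i^*L(-\sum_{j<i}\Delta_{ji})$. The terms of its total Chern class are therefore indexed by increasing forests. There are $(|I|-1)!$ increasing trees on a set $I$, so
\begin{equation}\label{forest}
c(L^{[n]})=\sum_{\mathcal P}\ \prod_{I\in\mathcal P}(-1)^{|I|-1}(|I|-1)!\;\Delta_{I*}\big([C]+c_1L\big).
\end{equation}
Here $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$, the map $\Delta_I\colon C\to C^I$ is the diagonal, and the product is external.

Push \eqref{forest} to $JC$ by $(x_i)\mapsto\sum k_i\iota(x_i)$. The result is a polynomial in the integers $k_i$, and the coefficient of $k_1\cdots k_n$ in its $r$-dimensional part is $n!\,\Phi^r_n(L)$. If $n>\deg L$ and $h^0(L)\geq r+1$, then $L^{[n]}$ has a trivial subbundle of rank $r+1$, so $c_{n-r}(L^{[n]})=0$. This proves \eqref{chow}.

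\subsection{}\label{back}
Let $\ell$ be the Poincar\'e class on $JC\times C$, trivial on $JC\times o$, so that $(\iota\times1)^*\ell=\pi$. Define $T_n\colon CH(JC)\to CH(C^n)$ by the correspondence $\ell_1\cdots\ell_n$. Since $\ell$ is additive in the first variable, $T_n$ kills all weights other than $n$, and $T_n(\xi*\xi')=\sum_I T_I(\xi)\times T_{I^c}(\xi')$, the sum being over the subsets of $\{1,\dots,n\}$. Moreover $T_I\circ\iota_*=\pi^{\times I}\circ\Delta_{I*}$. Hence \eqref{forest} gives
\[
T_n\Phi^r_n(L)=\pi^{\times n}c_{n-r}(L^{[n]}).
\]
If $\GG\subset|L|$ is a $g^r_n$, then by Porteous' formula on $C_n$ the class $c_{n-r}(L^{[n]})$ is a positive multiple of $[\widetilde\GG]$. Therefore
\begin{equation}\label{TR}
T_n(R_{r,n-2r})\in\Q^*\cdot\Theta(\GG)\qquad\text{in } A(C^n).
\end{equation}

For $n\geq2$, the class $\Gamma_n=T_n(C_{(n-2)})$ is the image of the small diagonal under $\pi^{\times n}$. Let $\delta\colon C^n\to C^{n+1}$ repeat the last coordinate. Applying $\pi$ to the last factor changes the small diagonal by cycles with a coordinate equal to $o$, and $\pi[o]=0$. Thus
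\begin{equation}\label{succ}
\Gamma_{n+1}=\pi^{\times(n+1)}\delta_*\Gamma_n .
\end{equation}

\subsection{}\label{spread}
Let $Z$ be a cycle on a smooth projective family $\YY\to B$, with $B$ smooth and irreducible. The set of $b$ with $Z_b=0$ in $CH(\YY_b)$ is a countable union of closed subvarieties, and the same holds for $A(\YY_b)$. If the first set is all of $B$, then $Z$ vanishes over a dense open subset \cite[Theorem 10.19]{VoB}. If the second set is all of $B$, we may spread out an algebraic equivalence from the geometric generic fibre. After a dominant \'etale base change this gives
\begin{equation}\label{alg}
Z=\sigma_1^*\Xi-\sigma_0^*\Xi,\qquad \Xi\in CH(\YY\times_B\mathcal E),
\end{equation}
where $\mathcal E\to B$ is a family of smooth connected projective curves with sections $\sigma_0,\sigma_1$.

We apply these facts to the Jacobians of pointed curves of compact type. They form an abelian scheme, and $\iota$ extends to these curves. On each component of such a curve, $\iota$ is a translate of the Abel--Jacobi map of that component.

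\subsection{}\label{forms}
Let $X$ be smooth and projective and $Y$ smooth. Through its class in Hodge cohomology, a cycle $Z\in CH(X\times Y)$ of dimension $q+\dim Y$ defines maps
\[
Z^*\colon H^{p,q}(X)\longrightarrow H^0(Y,\Omega^{p-q}_Y).
\]
They are compatible with external products and with pullback along morphisms $Y'\to Y$ of smooth varieties. For $q=0$ this is Mumford's construction \cite{Mu}.

\section{Holomorphic forms and algebraic equivalence}\label{crit}
Let $\YY\to B$ be smooth and projective with connected fibres of dimension $m$, and put $\Fil^j=\Omega^j_B\wedge\Omega^{p-j}_\YY\subset\Omega^p_\YY$. A global section of $\Fil^j$ has a \emph{symbol} in $H^0(B,\Omega^j_B\otimes\HH^{p-j,0})$. The symbol is killed by the infinitesimal variation of Hodge structure
\[
\nab\colon\Omega^j_B\otimes\HH^{p-j,0}\longrightarrow\Omega^{j+1}_B\otimes\HH^{p-j-1,1},
\]
because $\nab$ is the connecting map of the extension $\Fil^j/\Fil^{j+2}$. Note that every form of degree $s+m$ lies in $\Fil^s$.

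The next lemma is a variant of the criteria of Nori \cite{No} and Voisin \cite{Vo}. We assume that a finite abelian group acts on $\YY$ over $B$, and we fix a character $\psi$.

\begin{lem}\label{criterion}
Let $X$ be smooth and projective, and let $\omega=Z^*\varphi$ be a form of degree $s+m$, with $Z\in CH(X\times\YY)$ and $\varphi\in H^{p,q}(X)$ as in \ref{forms}. Suppose that $\omega$ lies in the $\psi$-eigenspace, that its symbol in $\Omega^s_B\otimes\HH^{m,0}_\psi$ is nonzero, and that $\nab$ is injective on $\Omega^{s-1}_B\otimes\HH^{m,0}_\psi$. Then $Z_b\neq0$ in $A(X\times\YY_b)$ for very general $b$.
\end{lem}

\begin{proof}
The hypotheses survive \'etale base change. So if the conclusion fails, we may assume \eqref{alg} with $\Xi\in CH(X\times\YY\times_B\mathcal E)$. Let $\eta$ be the $\psi$-component of $\Xi^*\varphi$. Then $\omega=\sigma_1^*\eta-\sigma_0^*\eta$.

The form $\eta$ lies in $\Fil^{s-1}$, with symbol in $\Omega_B^{s-1}\otimes\HH^{m,0}_\psi(\YY)\otimes\HH^{1,0}(\mathcal E)$. On this bundle, the K\"unneth component of $\nab$ with values in $\Omega^s_B\otimes\HH^{m-1,1}(\YY)\otimes\HH^{1,0}(\mathcal E)$ is $\nab_\YY\otimes1$, which is injective. Hence the symbol is zero and $\eta$ lies in $\Fil^s$. Its new symbol is a section of
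\[
\Omega^s_B\otimes\Big(\HH^{m,0}(\YY)\ \oplus\ \HH^{m-1,0}(\YY)\otimes\HH^{1,0}(\mathcal E)\Big).
\]
For both $i=0$ and $i=1$, the symbol of $\sigma_i^*\eta$ is the first component of this section. So the symbol of $\omega$ vanishes, a contradiction.
\end{proof}

\section{Cyclic covers and linear spaces on Fermat hypersurfaces}\label{fermat}
We now prove theorem \ref{thC}. Paragraphs \ref{ivhs} to \ref{corr} deal with one factor, and we take products in \ref{prod}. Fix $a\geq3$ and $k\geq1$, and put
\[
n=ka-1,\qquad s=n-2k,\qquad f(x)=(x-b_1)\cdots(x-b_n).
\]
Let $B$ be a connected finite \'etale cover of the space of distinct $b_i$ with $b_1=0$ and $b_2=1$, on which there is a function $\kappa$ with $\kappa^a=-1/\prod_if'(b_i)$. Let $\mathcal C\to B$ be the family of smooth projective curves $y^a=f(x)$. The group $\mu_a$ acts by $y\mapsto\zeta y$. Let $\psi(\zeta)=\zeta^{-2}$, which is a nontrivial character.

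\subsection{}\label{ivhs}
We first check the injectivity hypothesis.

\begin{lem}\label{inj}
At each point of $B$, the map $\nab$ is injective on $\Omega^p_B\otimes\HH^{1,0}_\psi$ for all $p<s$.
\end{lem}

\begin{proof}
For $1\leq l<a$, the form $q(x)\,dx/y^l$ is holomorphic exactly when $\deg q\leq lk-2$. The forms with $l=2$ make up $H^{1,0}_\psi$. Those with $l=a-2$, for which $\deg q\leq s-1$, make up the dual of $H^{0,1}_\psi$. The Kodaira--Spencer map identifies the cotangent space of $B$ with the invariant quadratic differentials $Q(x)\,dx^2/f$, $\deg Q\leq n-3$. Under these identifications $\nab$ is given by multiplication of polynomials.

An element of $\Omega^p_B\otimes H^{1,0}_\psi$ is thus a polynomial $\alpha(x_1,\dots,x_p;x)$, alternating in the $x_i$. If it is killed by $\nab$, then
\[
\sum_{i=0}^p(-1)^iq(x_i)\,\alpha(x_0,\dots,\widehat{x_i},\dots,x_p;x_i)=0
\]
for all complex numbers $x_i$ and all $q$ of degree at most $s-1$. Since $p<s$, we may take $q=(x-x_1)\cdots(x-x_p)$. This gives $\alpha=0$.
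\end{proof}

\subsection{}\label{planes}
Let $X\subset\PP^n$ be the Fermat hypersurface $v_0^a+\dots+v_n^a=0$. The group $\mu_a^{n+1}$ acts on it, and we put $\chi(\tau)=\tau_0\cdots\tau_n$. Let $M$ be the variety of pairs $(b,\gamma)$, where $b_0,\dots,b_n$ are distinct complex numbers and
\[
\gamma_i^a=-1/\tilde f'(b_i),\qquad \tilde f=(x-b_0)\cdots(x-b_n).
\]
To a point of $M$ we attach the $(k-1)$-plane
\[
\Lambda(b,\gamma)=\big\{\big(\gamma_0q(b_0):\dots:\gamma_nq(b_n)\big)\ \big|\ \deg q\leq k-1\big\}.
\]
By Lagrange interpolation, $\sum_iQ(b_i)/\tilde f'(b_i)$ is the coefficient of $x^n$ in $Q$ whenever $\deg Q\leq n$. As $\deg q^a<n$, the plane $\Lambda(b,\gamma)$ lies in $X$.

\begin{lem}\label{nonzero}
There is a class $\varphi\in H^{n-k,k-1}(X)$ in the $\chi$-eigenspace such that the $(s+1)$-form $\Lambda^*\varphi$ is nonzero on every component of $M$.
\end{lem}

Forms of this kind are studied in \cite{KMM}. For $a=3$ and $k=2$ one gets the symplectic form on the variety of lines of a cubic fourfold \cite{BD}. The first part of the proof is an instance of the inductive structure of Fermat varieties \cite{SK}.

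\begin{proof}
Divide the $n+1=ka$ coordinates into $k$ packets $(v_{j1},\dots,v_{ja})$. Let $X_j\subset\PP^{a-1}$ be the Fermat hypersurface of degree $a$ in the $j$-th packet. The product $X'=\prod X_j$ has dimension $s+1$, and it has a holomorphic volume form $\beta$ of character $\chi$. A point $(z_j)$ of $X'$ spans a $(k-1)$-plane in $X$, which we call a \emph{join}.

\smallskip
\emph{A class which is nonzero on the joins.} Let $\mathbf P\to(\PP^{a-1})^k$ be the $\PP^{k-1}$-bundle whose fibre over $(z_j)$ consists of the points $(\lambda_1z_1:\dots:\lambda_kz_k)$. The preimage $\widetilde X\subset\mathbf P$ of $X$ has equation $\sum_j\lambda_j^a\sum_lz_{jl}^a=0$, so it is smooth. The map $\epsilon\colon\widetilde X\to X$ is an isomorphism outside the smooth divisors $D_j=\{\lambda_j=0\}$.

Let $p\colon W\to X'$ be the restriction of $\mathbf P$, and $i\colon W\to\widetilde X$ the inclusion. On a fibre of $p$, the normal bundle of $i$ is the kernel of a surjection $\OO^k\to\OO(a)$. Its top Chern class has degree $(-a)^{k-1}$. So $\tilde\varphi=i_*p^*\beta$ satisfies $p_*i^*\tilde\varphi=(-a)^{k-1}\beta$.

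Put $\varphi=\epsilon_*\tilde\varphi$. The class $\epsilon^*\varphi-\tilde\varphi$ has character $\chi$ and vanishes outside the $D_j$. It is therefore a sum of Gysin images of classes of character $\chi$ on the $D_j$ \cite[8.2.8]{De}. Now $D_j$ is a product $\PP^{a-1}\times D_j'$, and the group $\mu_a^a$ of the $j$-th packet acts only on the first factor, hence trivially on cohomology. So there are no such classes, and $\epsilon^*\varphi=\tilde\varphi$. The family of joins thus sends $\varphi$ to $(-a)^{k-1}\beta\neq0$.

\smallskip
\emph{The joins are limits of the planes $\Lambda(b,\gamma)$.} For distinct $c_1,\dots,c_a$ put $\nu_l(c)=\prod_{l'\neq l}(c_l-c_{l'})^{-1}$. The sums $\sum_l\nu_lc_l^e$ are constant for $0\leq e\leq a-1$. A tangent vector killed by $d\nu$ therefore satisfies $\sum_l\nu_lc_l^{e-1}dc_l=0$ for $1\leq e\leq a-1$. These equations are independent. Hence $d\nu$ has rank $a-1$, and $\nu$ dominates the hyperplane $\sum\nu_l=0$.

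Given a general point $(z_j)$ of $X'$, we can thus choose $c^j\in\C^a$ with $(z_{jl}^a)_l$ proportional to $\nu(c^j)$. For $b_{jl}=j+\varepsilon c^j_l$ we have
\[
\varepsilon^{a-1}/\tilde f'(b_{jl})=\nu_l(c^j)\prod_{j'\neq j}(j-j')^{-a}+O(\varepsilon).
\]
The values $q(1),\dots,q(k)$ are arbitrary. So, for a suitable choice of $\gamma$, the plane $\Lambda(b,\gamma)$ tends to the join of the $z_j$ as $\varepsilon\to0$.

\smallskip
It follows that $X'$ lies in a component $\overline M$ of the closure of the image of $M$ in the Grassmannian. Suppose that $\Lambda^*\varphi=0$ on $M$. By \ref{forms}, the form induced by $\varphi$ vanishes on a resolution of $\overline M$. It then vanishes on a smooth variety which maps to this resolution and dominates $X'$, and hence on $X'$. This contradicts the first step. Finally, $\mu_a^{n+1}$ permutes the components of $M$ transitively and multiplies $\Lambda^*\varphi$ by roots of unity.
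\end{proof}

\subsection{}\label{corr}
Let $C$ be a fibre of $\mathcal C$, and $\GG\subset|no|$ the base point free system spanned by $1,x,\dots,x^{k-1},y$.

\begin{lem}\label{transfer}
There is a cycle $Z'$ on $X\times\mathcal C$ with the following properties. For general $b\in B$, the cycle $Z'_b$ is the image of $\Theta(\GG)$ under a correspondence. The $(s+1)$-form $\omega=Z'^*\varphi$ has character $\psi$, and its symbol in $\Omega^s_B\otimes\HH^{1,0}_\psi$ is nonzero.
\end{lem}

\begin{proof}
Let $G=\ker\chi$. In the coordinates $u_i=v_i^a$ and $u=v_0\cdots v_n$, the quotient $X/G\subset\PP(1,\dots,1,k)$ is given by $\sum u_i=0$ and $u^a=\prod u_i$. Following Schoen \cite{Sc} and Terasoma \cite{Te}, define $\phi\colon C^{n-1}\to X/G$ by sending the points $(x_j,y_j)$ to
\[
u_0=-1,\qquad u_i=\frac{h(b_i)}{f'(b_i)}\ \ (1\leq i\leq n),\qquad u=\kappa\,y_1\cdots y_{n-1},
\]
where $h=\prod_j(x-x_j)$. The first equation of $X/G$ holds by Lagrange interpolation, and the second because $\prod_ih(b_i)=\prod_jf(x_j)$. The $u_i$ define a morphism to $\PP^{n-1}$, over which $X/G$ is finite. So $\phi$ is a morphism, and it factors through $C_{n-1}$.

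Let $P=(b_0,y_0)$ be an affine point of $C$ with $y_0\neq0$. A general divisor of $\GG$ through $P$ is cut out by $y-q(x)$, with $\deg q\leq k-1$ and $q(b_0)=y_0$. Its other points $(x_j,y_j)$ satisfy $y_j=q(x_j)$ and $f-q^a=(x-b_0)h$. The monic polynomials $f$ and $f-q^a$ have the same resultant with $q$, so $q(b_0)\prod_jq(x_j)=\prod_{i\geq1}q(b_i)$. Hence $\phi$ sends these points to
\[
u_i=-\frac{q(b_i)^a}{\tilde f'(b_i)}\ \ (0\leq i\leq n),\qquad u=\kappa\,y_0^{-2}\prod_{i=0}^nq(b_i).
\]
As $q$ varies, we obtain a dense subset of the image in $X/G$ of any plane $\Lambda(b,\gamma)$ with
\begin{equation}\label{gamma}
\gamma_0\cdots\gamma_n=\kappa\,y_0^{-2}.
\end{equation}

Let $Z$ be the closure in $X\times\mathcal C$ of the cycle whose fibre at $P$ is the sum of the $\Lambda(b,\gamma)$ over the solutions of \eqref{gamma}, and put $\omega=Z^*\varphi$. The solutions form one $G$-orbit and $\varphi$ is $G$-invariant. So locally $\omega$ is $|G|$ times the form given by one branch of $\gamma$. An affine change of the coordinate $x$ does not affect the planes, so nothing is lost by fixing $b_1$ and $b_2$. Lemma \ref{nonzero} then gives $\omega\neq0$.

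By \eqref{gamma}, replacing $y_0$ by $\zeta y_0$ moves the planes by an element $\tau$ with $\chi(\tau)=\zeta^{-2}$. Thus $\omega$ has character $\psi$. If its symbol vanished, $\omega$ would come from $B$ and would be invariant. So the symbol is nonzero.

Let $\Psi\colon CH(C^n)\to CH(X\times C)$ be pushforward by $\phi\times1$ followed by pullback along the finite quotient map. It is induced by a correspondence. The image of $\widetilde\GG$ in $C_{n-1}\times C$ is a $\PP^{k-1}$-bundle over $C$, hence irreducible. For general $b$, the effective $G$-invariant cycles $\Psi[\widetilde\GG]$ and $Z_b$ therefore have the same support, whose components form one $G$-orbit. So they are proportional.

The difference $\Theta(\GG)-[\widetilde\GG]$ is a sum of cycles, each of which has $[o]$ or $[C]$ as an external factor. Each is thus invariant under $\mu_a$ acting on one factor of $C^n$. On the first $n-1$ factors, $\phi$ transforms this action into $u\mapsto\zeta u$. So the image of each such cycle under $\Psi$ is invariant either under $\mu_a^{n+1}$ acting on $X$, or under $\mu_a$ acting on $C$. Let $e_X$ and $e_C$ be the averaging operators of these two groups, and put $Z'=(1-e_X)(1-e_C)Z$. Then $Z'_b$ is a multiple of $(1-e_X)(1-e_C)\Psi\,\Theta(\GG)$. Since $\chi$ and $\psi$ are nontrivial, $Z'^*\varphi=\omega$.
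\end{proof}

\subsection{}\label{prod}
To prove theorem \ref{thC}, make these constructions for each $k_i$, with $s_i=n_i-2k_i$. Consider the family $\prod\mathcal C_i\to\prod B_i$ with the character $(\psi,\dots,\psi)$ of $\mu_a^m$, the cycle $Z_1'\times\dots\times Z_m'$ and the class $\varphi_1\otimes\dots\otimes\varphi_m$. The resulting form has degree $\sum s_i+m$. Up to sign its symbol is the tensor product of the symbols of the $\omega_i$, so it is nonzero.

On $\bigotimes_i(\Omega^\bullet_{B_i}\otimes\HH^{1,0}_\psi)$, the operator $\nab$ is the signed sum of the operators $\nab_i$ of the factors. These take values in distinct K\"unneth summands of $\HH^{m-1,1}$, so $\ker\nab=\bigotimes_i\ker\nab_i$. By lemma \ref{inj}, this kernel is zero in degrees less than $\sum s_i$. Lemma \ref{criterion} shows that a very general fibre of $Z_1'\times\dots\times Z_m'$ is nonzero modulo algebraic equivalence. By lemma \ref{transfer}, the same holds for $\Theta(\GG_1)\times\dots\times\Theta(\GG_m)$. \qed

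\section{Degenerations of curves on scrolls}\label{cast}
We prove theorem \ref{thA}. In view of \eqref{HGK}, we must show that $R_{r,s}\neq0$ for $0\leq s\leq d-2r$. Put
\[
w=2r+s,\qquad m=\min(r,\,ar-w),
\]
so that $t\leq m\leq r$. Choose positive integers $k_1,\dots,k_m$ with sum $r$. Let $K_+$ and $K_-$ be the sums of the $k_i$ over odd and even $i$ respectively. Both are at least $\lfloor m/2\rfloor$, so $aK_\pm\geq m-1\geq t-1$.

\subsection{}
On the scroll $\PP(\OO(K_+)\oplus\OO(K_-))$, with fibre coordinates $Y_\pm$, the system $|aH-(t-1)F|$ contains the curves
\begin{equation}\label{cyclic}
A_+\,Y_+^a=A_-\,Y_-^a,
\end{equation}
where $A_\pm$ is a binary form of degree $aK_\pm-t+1$. When $A_+A_-$ has simple roots, this curve is smooth. It is the cyclic cover of $\PP^1$ of degree $a$ with local monodromy $\pm1\in\mathbb Z/a$ at the roots of $A_\pm$.

This scroll is a specialization of $S$. On it $H^1(aH-(t-1)F)=0$, because $aK_\pm\geq t-1$. So the curves \eqref{cyclic} are limits of members of $|aH-(t-1)F|$ on $S$.

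\subsection{}
We let the branch points degenerate. Take lines $l_1,\dots,l_m$, and mark $k_ia$ points on $l_i$, all with the sign $(-1)^{i-1}$. Form a chain by gluing a marked point of $l_i$ to a marked point of $l_{i+1}$. Each node uses one point of each sign, so $aK_\pm-m+1$ points of sign $\pm$ remain.

If $m>t$, take one more line, marked with $m-t+1$ points of each sign. Glue one of its negative points to an unused marked point of $l_1$. In all cases we now have a tree of lines with $aK_\pm-t+1$ smooth marked points of sign $\pm$.

On each line the signs add up to $0$ modulo $a$, and the two signs at each node are opposite. They define an admissible cyclic cover $C_0$ of the tree, which is a limit of the covers \eqref{cyclic}; see \cite{HM}. It is totally ramified over the nodes, so $C_0$ is of compact type. Its component $C^{(i)}$ over $l_i$ has an equation $y^a=f_i(x)$ with $\deg f_i=n_i=k_ia-1$. We choose the $f_i$ very general. By \ref{spread}, it suffices to show that $R_{r,s}\neq0$ in $A(JC_0)$.

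\subsection{}
The projection $JC_0\to\prod_{i=1}^mJC^{(i)}$ sends $R_{r,s}$ to
\begin{equation}\label{sum}
\sum_{\substack{r_1+\dots+r_m=r\\ s_1+\dots+s_m=s}}\frac{r!}{r_1!\cdots r_m!}\;R_{r_1,s_1}(C^{(1)})\times\dots\times R_{r_m,s_m}(C^{(m)}),
\end{equation}
where $R_{0,0}$ is the origin and $R_{0,j}=0$ for $j>0$.

\smallskip
\emph{First case: $m=ar-w$.} Then $\sum n_i=w$. Apply $T_{n_1}\times\dots\times T_{n_m}$ to \eqref{sum}. Only the terms with $2r_i+s_i=n_i$ for all $i$ survive. If $r_i<k_i$, then $C^{(i)}$ has a $g^{r_i}_{ar_i}$ with $ar_i<n_i$, so the $i$-th factor vanishes by \eqref{HGK}. Only the term with all $r_i=k_i$ is left. By \eqref{TR} it gives a nonzero multiple of $\Theta(\GG_1)\times\dots\times\Theta(\GG_m)$, and theorem \ref{thC} applies.

\smallskip
\emph{Second case: $m=r<ar-w$.} Then every $k_i$ equals $1$. Write $w=\sum w_i$ with $2\leq w_i\leq a-1$, and apply $T_{w_1}\times\dots\times T_{w_r}$. A surviving term has all $r_i\geq1$, hence all $r_i=1$. We get a nonzero multiple of $\Gamma_{w_1}\times\dots\times\Gamma_{w_r}$. If this class vanished, so would $\Gamma_{a-1}\times\dots\times\Gamma_{a-1}$, by \eqref{succ}. This contradicts \eqref{TR} and theorem \ref{thC}. \qed

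\section{The relations on a very general curve}\label{bn}
We prove theorem \ref{thB}. If $\rho\geq0$, then $W^r_d$ has dimension at least $\rho$ \cite[Chapter V]{ACGH}, so only the upper bound is needed. Degeneration to curves of compact type is used for nonvanishing in \cite{Fa}, \cite{Yi} and \cite{Dr}. Chains of elliptic curves are a standard tool of Brill--Noether theory, going back to Welters \cite{We}.

\subsection{}
Since $\Pi([0])=0$, the class $\Phi^r_{d+1}(L)$ does not change when $L$ is replaced by $L(-do)$. Take an irreducible \'etale chart $B$ of the moduli stack of pointed curves of compact type. Let $\mathcal P\to B$ be the abelian scheme of line bundles of multidegree zero. The weight projectors are polynomials in $2_*$, so the formula for $\Phi^r_{d+1}$ defines a cycle on the pullback of the universal Jacobian to $\mathcal P$. By \ref{spread}, its vanishing locus is a countable union of closed irreducible subvarieties of $\mathcal P$.

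Suppose that one of these dominates $B$, with relative dimension $e\geq0$. We must show that $e\leq\rho$. As this subvariety is proper over $B$, all its fibres have dimension at least $e$.

Fix elliptic curves $E_1,\dots,E_g$ and put $E=\prod E_j$. For general $p\in E$, form a chain by gluing $p_j\in E_j$ to $0\in E_{j+1}$ for $j<g$, and take $o=0\in E_1$. We choose $B$ to contain such a chain. Its Jacobian is $E$, and
\[
\iota(z)=(p_1,\dots,p_{j-1},z,0,\dots,0)\qquad\text{for } z\in E_j .
\]
A line bundle of multidegree zero restricts to $\OO([q_j]-[0])$ on $E_j$, for a unique $q\in E$.

Restricting our subvariety to these chains, we find a smooth irreducible affine variety $Y$ of dimension at least $g+e$ with the following properties. There is an unramified map $(p,q)\colon Y\to E\times E$, the map $p$ is smooth, and the cycle $\Phi^r_{d+1}$ vanishes in $CH(E\times Y)$. For the last point we have shrunk $Y$ as in \ref{spread}.

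\subsection{}
Fix a nonzero holomorphic form on each $E_j$, and let $dp_j$ and $dq_j$ be its pullbacks to $Y$. Put $m=g-d+r-1$, so that $m\geq0$ and $r+m\leq g$. For an integer $h$ put
\[
\lambda_j(h)=dq_j-(g-j+h)\,dp_j .
\]
For a set $U$ of indices, we write $U_{>j}$ for its elements greater than $j$.

\begin{lem}\label{words}
Let $\{1,\dots,g\}=U\sqcup N\sqcup I$ with $|U|=r$ and $|N|=m$, and put $h_j=|U_{>j}|-|N_{>j}|$. Then $\bigwedge_{j\in I}\lambda_j(h_j)=0$.
\end{lem}

\begin{proof}
The cycle class in Hodge cohomology, followed by Poincar\'e duality on $E$, gives a map
\[
CH(E\times Y)\longrightarrow\Omega^\bullet(Y)\otimes H_\bullet(E,\C).
\]
It is a ring homomorphism for the Pontryagin products, and it sends the part of weight $w$ to $\Omega^\bullet(Y)\otimes H_w$.

Let $\theta_j\in H_2$ be the class of $E_j$. The sections $p_j$ and $q_j$ of $E_j\times Y$ have classes $1+\alpha_j$ and $1+\beta_j$, where $\alpha_j=dp_j\otimes e_j$ and $\beta_j=dq_j\otimes e_j$ for a fixed nonzero $e_j\in H_1(E_j,\C)$. All these elements commute. For fixed $j$, any product of two of $\alpha_j,\beta_j,\theta_j$, equal or not, is zero.

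Put $y_j=\alpha_1+\dots+\alpha_{j-1}$. The curve has class $\sum\theta_j\exp(y_j)$, and $\iota_*c_1L$ has class $\sum\beta_j\exp(y_j)$. The operator $\Pi$ sends these to $-\sum\theta_j(1+y_j)^{-2}$ and $\sum\beta_j(1+y_j)^{-1}$. So the class of $\Phi^r_{d+1}$ is the part of weight $d+1$, and of degree $r$ in the $\theta_j$, of
\[
\prod_{j=1}^g\Big(1+\frac{\beta_j}{1+y_j}-\frac{\theta_j}{(1+y_j)^2}\Big).
\]
We expand this product from $j=g$ down to $j=1$. The $j$-th factor multiplied by $(1+y_{j+1})^{-w}$ equals
\[
(1+y_j)^{-w}+(\beta_j-w\alpha_j)(1+y_j)^{-w-1}-\theta_j(1+y_j)^{-w-2}.
\]
Since $y_1=0$, the product is
\[
\sum_{U\cap I=\emptyset}\ \prod_{j\in U}(-\theta_j)\prod_{j\in I}(\beta_j-w_j\alpha_j),\qquad w_j=2|U_{>j}|+|I_{>j}|=g-j+h_j .
\]
The relevant terms have $|U|=r$ and $|I|=d+1-2r=g-r-m$. The classes $\prod_U\theta_j\prod_Ie_j$ are linearly independent, so each of these terms vanishes.
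\end{proof}

\subsection{}
We now work in the cotangent space at one point of $Y$. Let
\[
K_h=\Big\{c\in\C^g\ \Big|\ \sum_jc_j\lambda_j(h)=0\Big\}.
\]

\begin{lem}\label{eigen}
For $-m\leq h\leq r$, the dimension of $K_h$ is at least the number of pairs of integers $(i,l)$ with $0\leq i\leq r$, $0\leq l\leq m$ and $i-l=h$.
\end{lem}

\begin{proof}
Put $r'=r-\max(h,0)$, $m'=m-\max(-h,0)$ and $\nu=\min(r',m')$. The number of pairs is $\nu+1$. Suppose that $\dim K_h\leq\nu$. Then there is a set $\Sigma$ of at most $\nu$ indices such that the $\lambda_j(h)$ with $j\notin\Sigma$ are independent.

Place the last $|h|$ indices in $U$ if $h>0$, and in $N$ otherwise. Place the first $|r'-m'|$ indices in $U$ if $r'>m'$, and in $N$ otherwise. The remaining indices form an interval of length $g-r-m+2\nu\geq2\nu$.

This interval contains $\nu$ disjoint pairs of consecutive indices which cover its intersection with $\Sigma$. Indeed, this is clear if $\nu=0$ or if the length is $2\nu$. Otherwise, pair the first two indices if the first lies in $\Sigma$, discard the first index if it does not, and use induction.

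Place one index of each pair in $U$ and the other in $N$, and let $I$ consist of the indices left over. Then $|U|=r$ and $|N|=m$. Moreover $I\cap\Sigma=\emptyset$, and $h_j=h$ for all $j\in I$. This contradicts lemma \ref{words}.
\end{proof}

Let $K\subset\C^g$ be the space of those $c$ for which $\sum c_j\,dq_j$ lies in the span of the $dp_j$. The $dp_j$ are independent, and together with the $dq_j$ they span the cotangent space. Hence $\dim K=2g-\dim Y\leq g-e$.

Define $\Delta\colon K\to\C^g$ by $\sum c_j\lambda_j(0)=\sum(\Delta c)_j\,dp_j$. Then $K_h=\{c\in K\mid\Delta c=hc\}$, so the $K_h$ are linearly independent subspaces of $K$. By lemma \ref{eigen},
\[
(r+1)(m+1)\ \leq\ \sum_h\dim K_h\ \leq\ g-e .
\]
As $m+1=g-d+r$, this says that $e\leq\rho$. \qed

\section{Smooth curves in projective space, and a remaining question}\label{last}

\subsection{}
The $g^r_d$ of theorem \ref{thA} need not be very ample. However, the bound does not improve for embedded curves.

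\begin{theo}\label{thD}
For $r\geq2$ and $d\geq4r-3$, there is a smooth nondegenerate curve $C\subset\PP^r$ of degree $d$ with $R_{r,d-2r}\neq0$ in $A(JC)$.
\end{theo}

\begin{proof}
Take the curve given by theorem \ref{thA} for the pair $(r-1,d-1)$. It is embedded in $\PP^r$ with degree $d$. Here $a\geq5$, so its genus satisfies $g\geq2(d-1-t)>d-1$. With $s=d-2r$, we have $R_{r-1,s+1}\neq0$ by theorem \ref{thA}, and $R_{r,s+1}=0$ by \eqref{HGK}.

Polishchuk \cite{Po} proved that the ideal of polynomial relations among the $x_i=C_{(i-1)}$ in $(A(JC),*)$ is stable under
\[
\mathcal D=-g\,\partial_1+\frac12\sum_{i,j\geq1}\binom{i+j}{i}x_{i+j-1}\partial_i\partial_j .
\]
It is therefore stable under the derivation $\partial=2[\mathcal D,x_2]=\sum(i+1)(i+2)x_{i+1}\partial_i$. Put $P=\sum i!\,x_iz^{i+1}$. Then $R_{r,s}$ is the coefficient of $z^d$ in $P^r$, and $\partial P=dP/dz-2x_1z$. Hence
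\[
\partial R_{r,s}=(d+1)\,R_{r,s+1}-2r\,C_{(0)}*R_{r-1,s+1}.
\]
If $R_{r,s}$ were zero, we would get $C_{(0)}*R_{r-1,s+1}=0$. But Pontryagin multiplication by $C_{(0)}$ is injective in weights less than $g$, by the Lefschetz $\mathfrak{sl}_2$-action (\cite{Ku}, see \cite[\S1]{Mo}). Since $R_{r-1,s+1}$ has weight $d-1<g$, this is a contradiction.
\end{proof}

\subsection{}\label{open}
One would like to have theorem \ref{thB} modulo algebraic equivalence. The statement would be that, on a very general curve and in the same range of $r$ and $d$, the class $R_{r,d-2r+1}$ is nonzero in $A(JC)$ whenever $\rho<0$. For $r=1$ this is the conjecture on very general curves stated in \cite{Vo}. The method of section \ref{bn} cannot give it, because on a chain of elliptic curves every $C_{(s)}$ with $s>0$ is algebraically trivial.

\end{document}
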